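\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill QED.\par\medskip}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cX}{{\cal X}}
\newcommand{\R}{{\bf R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Sharp uncertainty relation for error and disturbance\\ measured in the same run}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error-disturbance relations of Ozawa, of Branciard, and of Busch, Lahti and Werner compare two separately taken averages. Mochizuki proposed to multiply error and disturbance in each run, and stated the inequality $\av{\cN^2\cD^2}^{1/2}\ge(2-\sqrt2)|\av{[A,B]}|$. We show that his hypothesis gives no positive bound, because the two factors are correlated, and we determine the correct one. For position and momentum with independent noise, the best constant is $0.856$ to three decimals, in place of $0.586$. We find it, with all minimizing states, for any number of degrees of freedom. The minimizers are not Gaussian. We also prove that the product is below $t\hbar$ with probability at most $\frac2\pi t(2+\ln\frac1t)$ for small $t$, where $2/\pi$ is optimal. After an average over displaced states, both results hold for every apparatus. For arbitrary observables summed over many finite-dimensional constituents, we obtain a sharp local minimax constant between $0.92$ and $0.93$. An optical test is suggested.
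\end{abstract}

\section{Introduction}

Heisenberg\cite{Heisenberg} argued that the error of a position measurement and the momentum disturbance it causes cannot both be small. We put $\hbar=1$. The textbook inequality\cite{Robertson}
\begin{equation}
\sigma(A)\sigma(B)\ge C,\qquad C=\tfrac12|\av{[A,B]}|,\label{eq:Rob}
\end{equation}
in which $\sigma(A)=\av{(\Delta A)^2}^{1/2}$ and $\Delta A=A-\av A$, involves no apparatus. Ozawa\cite{Ozawa1} included one through the operators
\begin{equation}
N(A)=M^{out}-A,\qquad D(B)=B^{out}-B,
\end{equation}
where $M$ is the meter and $out$ marks a Heisenberg operator after the interaction. His relation between their root-mean-square values $\epsilon$ and $\eta$ was sharpened by Branciard\cite{Branciard} to
\begin{equation}
\epsilon^2\sigma(B)^2+\sigma(A)^2\eta^2+2\epsilon\eta\sqrt{\sigma(A)^2\sigma(B)^2-C^2}\ge C^2 ,
\end{equation}
and this was strengthened again for mixed states\cite{Ozawa2}. Fujikawa\cite{Fujikawa} combined Ozawa's relation with (\ref{eq:Rob}). Werner\cite{Werner} and Busch, Lahti and Werner\cite{BLW} found sharp relations for position and momentum in terms of worst-case distances between distributions. Recently, Kosugi\cite{Kosugi} discussed root-mean-square values conditioned on the readout.

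In all these works, error and disturbance are averaged first and combined afterwards. This leaves open whether they can take turns, one of them being small in each run. The quantity which tests this was introduced by Mochizuki\cite{Mochizuki}. He defined the commuting operators
\begin{equation}
\cN=\cN(A)=M^{out}-\av A,\qquad \cD=\cD(B)=B^{out}-\av B ,
\end{equation}
assumed
\begin{equation}
\av{N(A)\Delta A}=\av{D(B)\Delta B}=0 \label{eq:ass}
\end{equation}
as an expression of the independence of the noise, and stated
\begin{equation}
\av{\cN^2\cD^2}^{1/2}\ge(2-\sqrt2)\,|\av{[A,B]}|.\label{eq:Mochi}
\end{equation}
His derivation, however, replaces $\av{\cN^2\cD^2}$ by $\av{\cN^2}\av{\cD^2}$. For position and momentum with independent noise, the minimum of the latter product is $1$, by the relation of Arthurs and Kelly\cite{AK} (see also \cite{BDJ}). Shchukin and van Loock\cite{SvL} studied sums of higher moments of the same two variables. We know of no earlier determination of the minimum of the joint moment.

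In this paper we determine that minimum. Section 2 shows that (\ref{eq:ass}) does not imply (\ref{eq:Mochi}), so that independence has to be formulated differently. Section 3 contains the main result, the sharp inequality for position and momentum. Section 4 bounds the whole distribution of $|\cN\cD|$. Section 5 gives versions with no assumption on the apparatus, including one for general observables. Section 6 describes a testable example.

\section{Simultaneous measurability}

Since $M^{out}$ and $B^{out}$ commute, they have a joint distribution, which is given by a positive operator valued measure (POVM) on the object. Nothing forces this distribution to be a product. In the examples below, the apparatus measures a POVM and then prepares a state which depends on the outcome. Every such procedure is realized by a unitary interaction and a meter\cite{Ozawa3}.

\begin{proposition}
There is a measurement which satisfies (\ref{eq:ass}) and $|\av{[A,B]}|=2$, and for which $\cN\cD=0$ in every run.
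\end{proposition}

\begin{pf}
On ${\bf C}^2\oplus{\bf C}^3$ take $A=\sigma_x\oplus0$, $B=\sigma_y\oplus{\rm diag}(2,0,-2)$ and $\psi=|{+z}\rangle$. Then $\av A=\av B=0$ and $\av{[A,B]}=2i$. On the subspace ${\bf C}^2$ the apparatus tosses a fair coin. On heads, it measures $\sigma_x$ with result $s$, displays $2s$, and prepares the eigenstate $B=0$. On tails, it measures $\sigma_y$ with result $s$, displays $0$, and prepares the eigenstate $B=2s$. Thus $\cN\cD=0$. For every input in ${\bf C}^2$, the means of $M^{out}$ and $B^{out}$ are those of $A$ and $B$. Since $\psi$, $\Delta A\psi$ and $\Delta B\psi$ lie in ${\bf C}^2$, polarization gives (\ref{eq:ass}).
\end{pf}

What (\ref{eq:ass}) does control is the factorized quantity. Its best constant, $4/(3\sqrt3)\approx0.770$, follows from Branciard's geometric argument\cite{Branciard}. We record it for comparison.

\begin{proposition}
If (\ref{eq:ass}) holds, then $\av{\cN^2}^{1/2}\av{\cD^2}^{1/2}\ge\frac4{3\sqrt3}|\av{[A,B]}|$. The constant is attained.
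\end{proposition}

\begin{pf}
Suppose $C>0$, and let $\Psi$ purify the state of object and apparatus. Put $a=\Delta A\Psi$, $b=\pm i\Delta B\Psi$, $a'=\cN\Psi$ and $b'=\pm i\cD\Psi$, and use the real part of the inner product. For one choice of sign, $(a,b)=C=\|a\|\|b\|\sin\varphi$ with $0<\varphi\le\pi/2$. Commutativity gives $(a',b')=0$. If $\alpha$ is the angle between $a$ and $a'$, and $\beta$ that between $b$ and $b'$, the triangle inequality for angles gives $\alpha+\beta\ge\varphi$. By (\ref{eq:ass}), $\|a'\|\cos\alpha=\|a\|$ and $\|b'\|\cos\beta=\|b\|$, so both angles are acute. Hence
\[
\|a'\|\|b'\|\ge\frac{2\|a\|\|b\|}{1+\cos(\alpha+\beta)}\ge\frac{2C}{\sin\varphi\,(1+\cos\varphi)}\ge\frac{8C}{3\sqrt3}.
\]
For equality, take two spins in the state $|{+z},{+z}\rangle$, with
\[
A=\tfrac{\sqrt3}2\sigma_x^{(1)}+\tfrac12\sigma_x^{(2)},\qquad
B=\tfrac12\sigma_y^{(1)}+\tfrac{\sqrt3}2\sigma_y^{(2)},
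\]
and add two levels on which $A=0$ and $B=\pm2/\sqrt3$. Measure $\sigma_x^{(1)}$ and $\sigma_y^{(2)}$ with results $s$ and $s'$, display $2s/\sqrt3$, and prepare the level $B=2s'/\sqrt3$. Then (\ref{eq:ass}) holds, $|\av{[A,B]}|=\sqrt3$, and the left-hand side is $4/3$.
\end{pf}

For the joint moment, we express independence at the level of operators.

\medskip\noindent{\it Definition.}\ An apparatus has {\it independent noise} if $N(A)$ and $D(B)$ are self-adjoint operators of the apparatus alone.\medskip

In this case $[M^{out},B^{out}]=0$ reads $[A,B]\otimes1=-1\otimes[N,D]$, so both commutators are numbers. We are thus led to the position $Q=x$ and momentum $P=-i\nabla_x$ on $L^2(\R^d)$. For $d>1$ the meter has $d$ commuting components, and $\cN^2$ and $\cD^2$ denote squared Euclidean lengths. By the Stone--von Neumann theorem, $N=-y$ and $D=-i\nabla_y$ on a factor $L^2(\R^d)$ of the apparatus. We call the initial state $\tau$ of this factor the {\it noise state}. Every $\tau$ occurs in von Neumann's model, in which $Q$ is coupled to the momentum of the meter. We do not assume $\av N=\av D=0$.

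Place the origin at the mean position and momentum of the object. Then
\begin{equation}
\cN=x-y,\qquad \cD=-i(\nabla_x+\nabla_y).\label{eq:rep}
\end{equation}
In a product state $\psi(x)\phi(y)$, these operators have the joint density
\begin{equation}
\varrho_{\psi,\phi}(q,p)=(2\pi)^{-d}\Big|\int e^{-ip\cdot x}\psi(x)\phi(x-q)\,dx\Big|^2.\label{eq:dens}
\end{equation}
Mixed states give mixtures of such densities. The components of a mixture need not be centered, so we shall study (\ref{eq:dens}) for all unit vectors $\psi$ and $\phi$.

We will also use a known converse (\cite{Werner}, Section 3.1). Let $W_z$, $z\in\R^{2d}$, be the displacement operators. A POVM on $L^2(\R^d)$ with $W_z^*G(S+z)W_z=G(S)$ has the form $G(dz)=(2\pi)^{-d}W_z\bar\tau W_z^*\,dz$ for a density operator $\bar\tau$. By (\ref{eq:dens}), its statistics are those of independent noise whose state $\tau$ is the complex conjugate of $\bar\tau$.

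\section{Uncertainty relation}

Let $\cX$ be the space of $\psi\in L^2(\R^d)$ for which all $Q_i\psi$, $P_j\psi$ and $Q_iP_j\psi$ belong to $L^2$. Let $\hat n=(Q^2+P^2-d)/2$ be the number operator and $\Omega$ its Gaussian ground state. On $\cX$ we define
\begin{equation}
E(\psi)=\int|x|^2|\nabla\psi|^2dx-\frac{d^2}4\|\psi\|^2,\qquad
e(\lambda)=\min_{\|\psi\|=1}\big[E(\psi)+\lambda\av{\hat n}_\psi\big]\quad(\lambda>0),
\end{equation}
and we put
\begin{equation}
\kappa_d=\max_{\lambda>0}\Big[d^2-d+2e(\lambda)-\tfrac12(\lambda-d)^2\Big].\label{eq:kappa}
\end{equation}
We shall see that the maximum is attained at a single point $\lambda_*$. Let $\chi$ be the positive normalized minimizer at that point, that is, the ground state of
\begin{equation}
-\nabla\cdot\big(|x|^2+\tfrac12\lambda_*\big)\nabla+\tfrac12\lambda_*|x|^2 .
\end{equation}
For $d=1$, its eigenvalue equation is the spheroidal wave equation on the imaginary axis. We write $\chi_s(x)=s^{-d/2}\chi(x/s)$.

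\begin{theorem}\label{th:main}
For every object state with finite mean position and momentum, and every apparatus with independent noise,
\begin{equation}
\av{\cN(Q)^2\cD(P)^2}\ge\kappa_d .\label{eq:main}
\end{equation}
Equality holds if, and only if, for some $s>0$ the noise state is $\chi_s$ and the object state is a displacement of $\chi_s$. Moreover, $d^2-d<\kappa_d<d^2$ and
\begin{equation}
0.732<\kappa_1<0.733 .\label{eq:num}
\end{equation}
\end{theorem}

Thus the best constant in (\ref{eq:Mochi}) for one canonical pair with independent noise is $\sqrt{\kappa_1}\approx0.856$.

We have to minimize $I(\psi,\phi)=\int|q|^2|p|^2\varrho_{\psi,\phi}\,dq\,dp$ over two functions. The idea is to remove their phases in both representations, which makes them real and even. A gap estimate then shows that the two functions should be equal. We prepare three lemmas.

\begin{lemma}\label{lem:dom}
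If $I(\psi,\phi)<\infty$, then $\psi,\phi\in\cX$.
\end{lemma}

\begin{pf}
The distributions $(Q_i+N_i)(P_j+D_j)\psi\otimes\phi$ belong to $L^2$. Pairing them with a Schwartz function $h(y)$ gives
\begin{equation}
\av{h,\phi}Q_iP_j\psi+\av{h,D_j\phi}Q_i\psi+\av{h,N_i\phi}P_j\psi\in L^2.\label{eq:pair}
\end{equation}
Take $j=i$. The vectors $(z_1,z_2)=(\av{h,D_i\phi},\av{h,N_i\phi})$ with $\av{h,\phi}=0$ form a complex subspace of ${\bf C}^2$. If ${\rm Im}\,\bar z_1z_2$ vanished on it, it would lie in a line $az_1+bz_2=0$ with real $(a,b)\ne0$. Then $\phi$ would be an eigenvector of $aD_i+bN_i$, which has none. Hence $(z_1Q_i+z_2P_i)\psi\in L^2$ for some pair with ${\rm Im}\,\bar z_1z_2\neq0$. This operator is a multiple of a creation or annihilation operator of a squeezed mode, and expansion in the number states of that mode gives $Q_i\psi,P_i\psi\in L^2$. Now (\ref{eq:pair}) with $\av{h,\phi}\ne0$ gives $Q_iP_j\psi\in L^2$. The argument for $\phi$ is the same.
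\end{pf}

The form $E$ is invariant under orthogonal transformations and dilations. It is also invariant under the Fourier transform $\cF$, because $\|Q_iP_j\psi\|=\|P_jQ_i\psi\|$. With the dilation generator $\Lambda=-i(x\cdot\nabla+d/2)$, we have $E(\psi)\ge\|\Lambda\psi\|^2$, with equality for radial $\psi$. (For $d=1$, radial means even.)

The closed form $E+\lambda\hat n$ has compact resolvent. It is not increased by $\psi\mapsto|\psi|$, so the strong maximum principle shows that its ground state $\chi^{(\lambda)}$ is simple, smooth and strictly positive. Therefore $\chi^{(\lambda)}$ is radial and is an eigenvector of $\cF$. The eigenvalue is $1$, since $\av{\Omega,\chi^{(\lambda)}}>0$. The function $e$ is concave, and analytic perturbation theory\cite{Kato} gives
\[
e'(\lambda)=\nu(\lambda)\equiv\av{\hat n}_{\chi^{(\lambda)}} .
\]

Let $K_+=\frac12\sum_i(a_i^\dagger)^2$, so that $\Lambda=i(K_+-K_+^*)$. The radial functions have the orthonormal basis $f_0=\Omega,f_1,\dots$, with $\hat nf_m=2mf_m$ and $K_+f_m=\sqrt{(m+1)(m+d/2)}\,f_{m+1}$. A real radial function fixed by $\cF$ has the form $\psi=\sum_jc_jf_{2j}$, and
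\begin{equation}
E(\psi)=\sum_{j\ge0}(\alpha_jc_j-\beta_jc_{j+1})^2,\qquad \av{\psi,\hat n\psi}=\sum_{j\ge0}4jc_j^2,\label{eq:jac}
\end{equation}
where
\[
\alpha_j^2=(2j+1)(2j+d/2),\qquad\beta_j^2=(2j+2)(2j+1+d/2).
\]
In particular $E(\Omega)=d/2$, and $\Omega$ is not an eigenvector of $E+\lambda\hat n$. Thus $0<e(\lambda)<d/2$ and $\nu(\lambda)>0$. The strictly concave function in (\ref{eq:kappa}) therefore has a unique maximum, at which
\begin{equation}
\lambda_*=d+2\nu(\lambda_*),\label{eq:fix}
\end{equation}
and $d^2-d<\kappa_d<d^2$.

\begin{lemma}\label{lem:nu}
For $\lambda\ge d$, we have $\nu(\lambda)\le1/7$ and $\av{\Omega,\chi^{(\lambda)}}^2\ge27/28$.
\end{lemma}

\begin{pf}
Write $\chi^{(\lambda)}=\sum_jc_jf_{2j}=c_0\Omega+\chi'$. Then $\|\chi'\|^2\le\nu/4$. Pairing the eigenvalue equation with $\chi'$ and using (\ref{eq:jac}), we get
\[
\alpha_0\beta_0c_0c_1=E(\chi')+\lambda\nu-e\|\chi'\|^2\ge\beta_0^2c_1^2+\tfrac78d\,\nu .
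\]
Hence $\frac78d\,\nu\le\alpha_0^2c_0^2/4\le d/8$. Finally, $c_0^2\ge1-\nu/4$.
\end{pf}

\begin{lemma}\label{lem:two}
Let $\psi_1,\psi_2\in\cX$ be real even unit vectors, and let $u_i=\av{\hat n}_{\psi_i}+d/2$. Then
\begin{equation}
E(\psi_1)+E(\psi_2)+2u_1u_2+\tfrac12d^2-d\ge\kappa_d,\label{eq:two}
\end{equation}
with equality exactly when each $\psi_i$ is $\pm\chi$.
\end{lemma}

\begin{pf}
Here $\lambda$, $e$, $\nu$, $c_0$ and $\chi'$ refer to $\lambda=\lambda_*$. Let $\Phi=E+\lambda\hat n-e$, a nonnegative form whose kernel is spanned by $\chi$. Put $\delta_i=\av{\hat n}_{\psi_i}-\nu$. By (\ref{eq:fix}), $u_i=\lambda/2+\delta_i$, and the left-hand side of (\ref{eq:two}) equals
\begin{equation}
\kappa_d+\Phi(\psi_1)+\Phi(\psi_2)+2\delta_1\delta_2 .\label{eq:exp}
\end{equation}
Write $\psi_i=t_i\chi+\xi_i$, where $t_i=\av{\Omega,\psi_i}/c_0$, and put $r_i^2=\av{\xi_i,\hat n\xi_i}$. The vector $\xi_i$ is even and orthogonal to $\Omega$, so $\|\xi_i\|^2\le r_i^2/2$. Therefore
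\begin{equation}
\Phi(\psi_i)=\Phi(\xi_i)\ge(\lambda-d/4)\,r_i^2\ge(\tfrac34+2\nu)\,r_i^2 .\label{eq:gap}
\end{equation}
On the other hand,
\[
\delta_i=2t_i\av{\xi_i,(\hat n-\nu)\chi'}+\av{\xi_i,(\hat n-\nu)\xi_i}.
\]
On the orthogonal complement of $\Omega$ we have $0\le\hat n-\nu\le\hat n$. The Schwarz inequality and Lemma \ref{lem:nu} then give
\[
-gr_i\le\delta_i\le gr_i+r_i^2,\qquad g^2\equiv4\nu/c_0^2\le16/27 .
\]
Also $\delta_i\ge-\nu$. The last term of (\ref{eq:exp}) is negative only if the signs differ, say $\delta_1<0<\delta_2$. In that case
\[
2|\delta_1|\delta_2\le2g^2r_1r_2+2\nu r_2^2\le(g^2+2\nu)(r_1^2+r_2^2).
\]
By (\ref{eq:gap}), the expression (\ref{eq:exp}) is thus always at least $\kappa_d+(\frac34-\frac{16}{27})(r_1^2+r_2^2)$. It equals $\kappa_d$ when $r_1=r_2=0$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{th:main}]
(inequality) By Lemma \ref{lem:dom}, we may assume $\psi,\phi\in\cX$. Then
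\begin{equation}
I(\psi,\phi)=\iint|x-y|^2\,\big|(\nabla_x+\nabla_y)\psi(x)\phi(y)\big|^2dx\,dy .\label{eq:I}
\end{equation}
Taking the modulus of a function does not increase the modulus of any directional derivative\cite{LL}. Hence $I(\psi,\phi)\ge I(|\psi|,|\phi|)$. The unitary $\cF\otimes\cF^{-1}$ exchanges the two operators (\ref{eq:rep}) up to a sign, so it preserves $I$. Taking moduli once more, we obtain
\begin{equation}
I(\psi,\phi)\ge I(\psi_1,\psi_2),\qquad \psi_1=\big|\cF|\psi|\big|,\quad\psi_2=\big|\cF^{-1}|\phi|\big| .\label{eq:red}
\end{equation}
Both $\psi_i$ are real even unit vectors in $\cX$.

Expand (\ref{eq:I}) for this pair. Odd integrands drop out, and $\int x_k\psi_i\,\partial_l\psi_i\,dx=-\delta_{kl}/2$. With $v_i=\|x\psi_i\|^2$ and $w_i=\|\nabla\psi_i\|^2$, the result is
\begin{equation}
I(\psi_1,\psi_2)=E(\psi_1)+E(\psi_2)+v_1w_2+v_2w_1+\tfrac12d^2-d .\label{eq:even}
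\end{equation}
We have $v_1w_2+v_2w_1\ge2\sqrt{v_1w_1}\sqrt{v_2w_2}$. After this estimate, only dilation invariant quantities remain. We dilate each $\psi_i$ so that $v_i=w_i=u_i$, and Lemma \ref{lem:two} gives $I\ge\kappa_d$. Mixtures inherit the bound.

\smallskip\noindent(equality) Since $\cF\chi=\chi$, every step is an equality for $\psi=\phi=\chi_s$. Conversely, let $I(\psi,\phi)=\kappa_d$. By Lemma \ref{lem:two}, the functions $\psi_1$ and $\psi_2$ of (\ref{eq:red}) are dilates of $\chi$. The condition $v_1w_2=v_2w_1$ makes them the same dilate.

For a pair with smooth positive moduli and phase gradients $j_1(x)$ and $j_2(y)$, taking moduli lowers (\ref{eq:I}) by the integral of $|j_1(x)+j_2(y)|^2$ against a weight which is positive almost everywhere. If nothing is lost, $j_1=-j_2$ is constant. We apply this first to $(\cF|\psi|,\cF^{-1}|\phi|)$ and then to $(\psi,\phi)$. Up to constant phases, we find
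\[
\psi=e^{ib\cdot x}\chi_s(x-a),\qquad\phi=e^{-ib\cdot y}\chi_s(y-a).
\]
Each member of such a pair determines the other. For mixed states, equality requires every pair of eigenvectors with nonzero weight to be of this form, so both states are pure. Since the object is centered, $a=b=0$.

\smallskip\noindent(value for $d=1$) Now $\alpha_j^2=4j^2+3j+\frac12$ and $\beta_j^2=(j+1)(4j+3)$. For any $m_{j+1}>0$,
\begin{equation}
(\alpha_jc_j-\beta_jc_{j+1})^2\ge\frac{\alpha_j^2m_{j+1}}{\beta_j^2+m_{j+1}}\,c_j^2-m_{j+1}c_{j+1}^2 .\label{eq:sq}
\end{equation}
Choose $(m_1,m_2,m_3,m_4)=(8.532,\,19.9,\,33.16,\,47.2)$ and $m_j=12j$ for $j\ge5$. Then
\[
m_j\le4.5j-0.37+\frac{\alpha_j^2m_{j+1}}{\beta_j^2+m_{j+1}}\qquad(j\ge1).
\]
Indeed, for $j\le4$ the right-hand sides exceed $8.5326$, $19.907$, $33.163$ and $47.24$, and for $j\ge5$ the condition is $18j^2-77.98j+0.45\ge0$. Summing (\ref{eq:sq}) gives
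\[
e(9/8)\ge\min\Big\{0.37,\ \frac{m_1}{2(3+m_1)}\Big\}>0.36992 .
\]
By (\ref{eq:kappa}), $\kappa_1>0.73984-1/128>0.732$.

For the upper bound, take $c_0=1$ and $c_{j+1}=\theta_j\alpha_jc_j/\beta_j$, with $\theta_0=0.26$, $\theta_1=0.4$, $\theta_2=\dots=\theta_5=0.5$ and $\theta_j=0$ for $j\ge6$. To six decimals,
\[
\sum c_j^2=1.012436,\qquad\sum\alpha_j^2(1-\theta_j)^2c_j^2=0.312516,\qquad\sum4jc_j^2=0.055424 .
\]
The normalized vector $\psi$ has $E<0.3087$ and $\av{\hat n}<0.05475$. By (\ref{eq:even}), $I(\psi,\psi)=2E+2\av{\hat n}+2\av{\hat n}^2<0.733$.
\end{pf}

The same proof gives the minimum for a Gaussian object state, which we need in Section 5. Let $d=1$. A Gaussian state is a mixture of pure Gaussian states, and for these the function $\psi_1$ of (\ref{eq:red}) is a dilate of $\Omega$. Hence (\ref{eq:even}) yields
\begin{equation}
\av{\cN^2\cD^2}\ge\kappa_G\equiv\tfrac12+e(1).\label{eq:G}
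\end{equation}
Equality holds for $\psi=\Omega$, $\phi=\chi^{(1)}$, and for their common dilates. Lemma \ref{lem:nu} gives $e(1)\ge e(9/8)-1/56$, and the trial vector above bounds $e(1)$ from the other side. Thus
\[
0.852<\kappa_G<0.864,\qquad0.92<\sqrt{\kappa_G}<0.93 .
\]

\section{Distribution of the product}

A large mean square could be caused by a few exceptional runs. The next theorem excludes this. Here $d=1$ and $\ln_+=\max(\ln,0)$.

\begin{theorem}\label{th:dist}
Under the hypotheses of Theorem \ref{th:main}, $|\cN\cD|$ has a probability density $f$ with $f(s)\le\frac2\pi\max\{2,\,1+\ln\frac1s\}$. In particular,
\begin{equation}
{\rm Prob}\big(|\cN\cD|\le t\big)\le\frac2\pi\,t\Big(2+\ln\frac1t\Big)\qquad(0<t\le1/3).\label{eq:small}
\end{equation}
For $\psi=\phi=\Omega$ this probability is at least $\frac2\pi t(1+\ln\frac1t)$, so the leading term is optimal.
\end{theorem}

For example, $|\cN\cD|>0.22$ with probability greater than $1/2$.

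\begin{pf}
The density (\ref{eq:dens}) depends continuously in $L^1$ on $\psi,\phi\in L^2$. A bound on $f$ survives such limits and mixtures, so we may take $\psi$ and $\phi$ to be Schwartz functions. Let $f_{\psi,\phi}$ be the density of $|qp|$.

The characteristic function of $\varrho_{\psi,\phi}$ is $a_\psi(\xi,\zeta)a_\phi(-\xi,\zeta)$, where $a_\psi(\xi,\zeta)=\av{\psi,e^{i(\xi Q+\zeta P)}\psi}$. Moreover, $|a_\psi(\xi,\zeta)|^2=2\pi\varrho_{\psi,\bar\psi}(\zeta,-\xi)$ is again a density of the same type, up to the factor $2\pi$. This self-reproducing property was used by Jaming and by Janssen\cite{JJ} to study supports. We use it to obtain a closed inequality for $f$.

Fourier inversion gives
\begin{equation}
f_{\psi,\phi}(s)=\sum_{\pm,\pm}\int_0^\infty\varrho_{\psi,\phi}(\pm q,\pm s/q)\frac{dq}q
=\frac1{\pi^2}\iint k(s|\xi\zeta|)\,a_\psi(\xi,\zeta)a_\phi(-\xi,\zeta)\,d\xi\,d\zeta,\label{eq:inv}
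\end{equation}
where, by the standard integrals for Bessel functions\cite{Watson},
\begin{align*}
k(u)&=\int_0^\infty\cos q\,\cos\frac uq\,\frac{dq}q
=\frac12\int_\R\big[\cos(2\sqrt u\sinh\theta)+\cos(2\sqrt u\cosh\theta)\big]d\theta\\
&=K_0(2\sqrt u)-\frac\pi2Y_0(2\sqrt u).
\end{align*}
To justify the exchange of integrals, first restrict $q$ to a compact subinterval of $(0,\infty)$. For $|\theta|\ge1+\frac12\ln_+(1/u)$, both phases have derivatives which are monotone on each half-line and have modulus at least $2$. Integration by parts bounds all truncated integrals by a constant times $1+\ln_+(1/u)$, so dominated convergence applies.

We claim that
\begin{equation}
|k(u)|\le1+\ln_+\frac1{8u}.\label{eq:k}
\end{equation}
For $u\ge5/4$, this follows from $K_0(z)\le\sqrt{\pi/2z}\,e^{-z}$ and $|Y_0(z)|\le\sqrt{2/\pi z}$\cite{Watson}. For $u\le5/4$, we use the series
\[
k(u)=\ln\frac1u-2\gamma+r(u),\qquad r(u)=\sum_{m=2,4,\dots}\frac{u^m}{(m!)^2}\,(2H_m-2\gamma-\ln u),
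\]
where $\gamma$ is Euler's constant and $H_m=1+\dots+1/m$. In this range the terms of $r$ are positive and increasing. The first term gives $r(u)\ge0.4u^2$, hence $k>-1$. The values $r(1/4)<0.06$ and $r(5/4)<0.65$ give the upper bound on $(0,1/4]$ and on $[1/4,5/4]$, respectively. This proves (\ref{eq:k}).

Put $L_\psi=\int\ln_+\frac1{3s}\,f_{\psi,\bar\psi}(s)\,ds$, which is finite for a Schwartz function. Insert into (\ref{eq:inv}) the bound (\ref{eq:k}) and the inequalities
\[
\ln_+\frac1{8s|\xi\zeta|}\le\ln_+\frac3{8s}+\ln_+\frac1{3|\xi\zeta|},\qquad
|a_\psi a_\phi|\le\frac{|a_\psi|^2+|a_\phi|^2}2 .
\]
We get
\begin{equation}
f_{\psi,\phi}(s)\le\frac2\pi\Big(1+\ln_+\frac3{8s}+\frac{L_\psi+L_\phi}2\Big).\label{eq:boot}
\end{equation}
Take $\phi=\bar\psi$, for which $L_\phi=L_\psi$, and integrate against $\ln_+\frac1{3s}$. This gives
\[
L_\psi\le\frac2{3\pi}\Big(3+\ln\frac98+L_\psi\Big),
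\]
so $L_\psi<0.85$ for every $\psi$. Since $\ln(8/3)>0.85$, the bound on $f$ follows from (\ref{eq:boot}).

For $\psi=\phi=\Omega$, the variables $q$ and $p$ are independent and standard normal. Then $f(s)=\frac2\pi K_0(s)$, and the series of $K_0$ gives $K_0(s)\ge\ln(1/s)$ for $s\le1$.
\end{pf}

\section{Arbitrary apparatus and observables}

Without a hypothesis on the apparatus, no bound can hold in one given state, since the meter might always display $\av A$. We now show that no apparatus can keep such an advantage over a range of states. The method is to average the apparatus over displacements, as in \cite{Werner,BLW}. One further step is needed, because $|q||p|$ stays small along the axes and does not prevent weight from escaping to infinity.

Consider a system with finitely many canonical pairs, $d$ of which are distinguished. Let $W_h$ be its displacement operators, and let $\ell(h)\in\R^{2d}$ be the shift of the distinguished pairs. Let $\rho$ be a state in which these pairs have zero means, and put $\rho_h=W_h\rho W_h^*$. We write ${\rm Av}_R$ for the uniform average over the ball $\|h\|\le R$ of some fixed norm.

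\begin{lemma}\label{lem:av}
Let $G_R$ be POVMs on $\R^{2d}$, given for a sequence $R\to\infty$, and put
\[
\mu_R(S)={\rm Av}_R\Tr\rho_hG_R(S+\ell(h)).
\]
Let $(q_R,p_R)$ differ from a random vector of law $\mu_R$ by a quantity which tends to zero in probability. Then there are a subsequence and a noise state $\tau$ such that
\[
\limsup{\rm Prob}\big(|q_R||p_R|\le t\big)\le\mu\big(|q||p|\le t\big)\qquad\text{for all }t>0 .
\]
Here $\mu$ is the law of $(\cN,\cD)$ for the reduced state of the distinguished pairs and independent noise in the state $\tau$. Along this subsequence, the lower limit of the mean of $|q_R|^2|p_R|^2$ is at least $\int|q|^2|p|^2d\mu$.
\end{lemma}

\begin{pf}
Put $\bar G_R(S)={\rm Av}_RW_h^*G_R(S+\ell(h))W_h$. A fixed translation changes a vanishing fraction of a large ball. Hence, for every $h$,
\begin{equation}
\sup_S\big\|W_h^*\bar G_R(S+\ell(h))W_h-\bar G_R(S)\big\|\to0 .\label{eq:cov}
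\end{equation}
Pass to a subsequence along which $\int F\,d\bar G_R$ converges weakly for all continuous $F$ vanishing at infinity. The limit is a covariant positive operator measure $G$. Its values commute with all $W_h$ with $\ell(h)=0$, so they act only on the distinguished pairs. Its total weight commutes with every $W_h$, so it is a number $m\in[0,1]$. By the converse quoted in Section 2, $\mu_R\to m\mu$ vaguely for some $\tau$, which is arbitrary if $m=0$. The laws of $(q_R,p_R)$ have the same vague limit.

Next, let $S$ be the slab $|p_1|\le\delta$, and choose $h$ such that $\ell(h)$ is the unit shift of $p_1$. The slabs $S+3j\delta\ell(h)$, $1\le j\le J$, are disjoint. By (\ref{eq:cov}), their $\mu_R$-measures are at least $\mu_R(S)-\|\rho_{3j\delta h}-\rho\|_1-o(1)$. Therefore
\[
\limsup\mu_R(S)\le\frac1J+\max_{j\le J}\|\rho_{3j\delta h}-\rho\|_1 .
\]
Let $\delta\to0$ and then $J\to\infty$. Since $\rho_h$ is continuous in trace norm, the left-hand side tends to zero with $\delta$. The same holds for $|q_1|\le\delta$, and both statements pass to the laws of $(q_R,p_R)$.

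The set $|q||p|\le t$ is covered by its compact part $|q|,|p|\le L$ and the two slabs with $\delta=t/L$. Letting $L\to\infty$ proves the first assertion. The second follows by applying Fatou's lemma to $\int_0^\infty2t\,{\rm Prob}(|q_R||p_R|>t)\,dt$.
\end{pf}

\begin{theorem}\label{th:any}
For every apparatus and every centered state $\rho$ on $L^2(\R^d)$,
\[
\liminf_{R\to\infty}{\rm Av}_R\av{\cN(Q)^2\cD(P)^2}_{\rho_h}\ge\kappa_d ,
\]
and the constant is attained. For $d=1$, the upper limit of ${\rm Av}_R\,{\rm Prob}_{\rho_h}(|\cN\cD|\le t)$ obeys the bound (\ref{eq:small}).
\end{theorem}

\begin{pf}
Let every $G_R$ be the joint POVM of $M^{out}$ and $P^{out}$. Apply Lemma \ref{lem:av} to a sequence which realizes the limit in question, and use Theorems \ref{th:main} and \ref{th:dist}.
\end{pf}

We now return to general observables. Let $A$ and $B$ act on a finite-dimensional space, and let $\psi$ be a unit vector with $\av{[A,B]}_\psi\ne0$. Take an object of $n$ identical constituents, with $A_n=\sum_kA^{(k)}$ and $B_n=\sum_kB^{(k)}$. For $v\perp\psi$, let $\psi_{n,v}$ be the normalization of $(\psi+v/\sqrt n)^{\otimes n}$. For bounded $v$, these states change the means of $A_n$ and $B_n$ only on the scale of their standard deviations. Define
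\[
\Gamma_{n,R}=\inf_{\rm apparatus}\ \sup_{\|v\|\le R}\ \frac{\av{\cN(A_n)^2\cD(B_n)^2}}{|\av{[A_n,B_n]}|^2},
\]
where all expectation values refer to the input $\psi_{n,v}$.

\begin{theorem}\label{th:gen}
For all such $A$, $B$ and $\psi$,
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\Gamma_{n,R}\ge\kappa_G .
\]
Equality holds whenever $\psi$ gives equality in (\ref{eq:Rob}), for example for $A=\sigma_x$, $B=\sigma_y$ and $\psi=|{+z}\rangle$.
\end{theorem}

In this sense, (\ref{eq:Mochi}) holds for general observables with the constant $\sqrt{\kappa_G}>0.92$ and without (\ref{eq:ass}). The lower bound covers a mixed state if $\psi$ is taken to be its purification.

\begin{pf}
(inequality) We use the familiar approximation of many identical constituents by oscillators (see \cite{GK} for its use in estimation theory). Rescale $B$ so that $\av{[A,B]}_\psi=i$. The symmetric subspace embeds isometrically in the Fock space over $\psi^\perp$, with
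\begin{equation}
\psi_{n,v}\mapsto\Big(1+\frac{\|v\|^2}n\Big)^{-n/2}\ \bigoplus_{k=0}^n\binom nk^{1/2}n^{-k/2}\,v^{\otimes k}.\label{eq:emb}
\end{equation}
Since $\binom nkn^{-k}$ increases to $1/k!$, this vector tends in norm to the coherent state $|v\rangle$, uniformly for $\|v\|\le R$. Put $a=\Delta A\psi$ and $b=\Delta B\psi$. Uniformly in the same range, the means of
\[
\big(A_n-n\av A_\psi,\ B_n-n\av B_\psi\big)/\sqrt n
\]
tend to $\ell(v)=(2{\rm Re}\av{a,v},\,2{\rm Re}\av{b,v})$. This is the shift of the field operators $c^\dagger(a)+c(a)$ and $c^\dagger(b)+c(b)$ in $|v\rangle$, where $c$ denotes the annihilation operator. Their commutator is $i$, so we may take them as the distinguished pair. The vacuum restricts to a centered Gaussian state of this pair.

The quantity $\Gamma_{n,R}$ increases with $R$. If the assertion failed, there would be $\kappa'<\kappa_G$ such that, for each integer $R$, some apparatus with arbitrarily large $n$ has supremum at most $\kappa'$. Choose $n=n_R$ so large that both approximations above, and the approximation $|\av{[A_n,B_n]}|/n\approx1$, hold within $1/R$. Let $G_R$ be the joint POVM of $(M^{out}-n\av A_\psi,\,B_n^{out}-n\av B_\psi)/\sqrt n$. We compress it to the symmetric subspace, carry it over by (\ref{eq:emb}), and assign the outcome $0$ to the rest of Fock space.

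For uniformly distributed $v$, the vector $(\cN,\cD)/\sqrt n$ can be coupled to one of law $\mu_R$ so that their difference tends to zero in probability. Lemma \ref{lem:av} and (\ref{eq:G}) give $\kappa'\ge\kappa_G$, a contradiction.

\smallskip\noindent(equality) Equality in (\ref{eq:Rob}) means that $b$ is an imaginary multiple of $a$. The reduced vacuum is then a dilate of $\Omega$. By the case of equality in (\ref{eq:G}), there is a covariant POVM for which $(q-\ell_1(v))^2(p-\ell_2(v))^2$ has mean $\kappa_G$ in every $|v\rangle$. Fix $R$, and clip both outcomes to a bounded interval which contains all $\ell_i(v)$ with $\|v\|\le R$. This does not increase the mean.

Let the apparatus measure this POVM through (\ref{eq:emb}), display $n\av A_\psi+\sqrt n\,q$, and prepare an eigenstate of $B_n$ with eigenvalue nearest to $n\av B_\psi+\sqrt n\,p$. Since $\av B_\psi$ lies strictly between the extreme eigenvalues of $B$, the rounding error stays bounded as $n\to\infty$. The rescaled outcomes are bounded, so the two approximations give $\limsup_n\Gamma_{n,R}\le\kappa_G$.
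\end{pf}

\section{A testable example}

The operators (\ref{eq:rep}) can be measured with light. A signal mode $x$ and a probe mode $y$ are mixed on a balanced beam splitter, and conjugate quadratures are detected at the two outputs. The two readings of one run, multiplied by $\sqrt2$, are $\cN$ and $\cD$. Let the signal ($i=1$) and the probe ($i=2$) be in the superpositions of photon number states
\[
\sqrt{1-s_i^2}\,|0\rangle+s_i|4\rangle .
\]
From (\ref{eq:jac}) and (\ref{eq:even}),
\begin{align}
\av{\cN^2\cD^2}&=1+\sum_{i=1,2}\Big(14s_i^2-s_i\sqrt{6(1-s_i^2)}\Big)+32s_1^2s_2^2,\\
\av{\cN^2}\av{\cD^2}&=(1+4s_1^2+4s_2^2)^2 .
\end{align}
These formulas predict the following values.
\begin{center}
\begin{tabular}{cccc}
$s_1$&$s_2$&$\av{\cN^2\cD^2}$&$\av{\cN^2}\av{\cD^2}$\\ \hline
$0$&$0$&$1$&$1$\\
$1/12$&$0$&$0.894$&$1.056$\\
$1/12$&$1/12$&$0.789$&$1.114$
\end{tabular}
\end{center}
A small four-photon amplitude lowers the joint moment, while it raises the factorized one. The second row needs only a vacuum probe, that is, ordinary heterodyne detection.

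If both modes are in Gaussian states, (\ref{eq:red}) and (\ref{eq:even}) give $\av{\cN^2\cD^2}\ge1$. A measured value below $1$ would therefore show both that the factorization fails and that Gaussian states are not optimal. By (\ref{eq:G}) and the symmetry of (\ref{eq:I}), a value below $\kappa_G$, as in the third row, requires both independently prepared modes to be non-Gaussian. By Theorem \ref{th:main}, such modes can reach $\kappa_1$ but cannot go below it.

\end{document}
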